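# The fractional Feynman–Kac formula: exact conditions for existence and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothaus and Jahnert showed that generalized grey Brownian motion gives a Green's function for a time-fractional heat equation, for regular integrable data on the line. We show that in every dimension their formula gives *all* nonnegative solutions. We determine the admissible initial measures, the exact lifespan, and the exact growth classes in which signed solutions are unique. These statements follow from necessary and sufficient conditions valid for the memory kernel of any strictly increasing subordinator. In particular, Widder's uniqueness theorem holds for every such kernel and every Lévy generator.

## 1. Introduction

Let $0<\alpha<2$ and $0<\beta<1$. Generalized grey Brownian motion $B^{\alpha,\beta}_t$ in $\mathbb R^d$ has characteristic function $E_\beta(-\frac12t^\alpha|\xi|^2)$, where $E_\beta$ is the Mittag-Leffler function. Let $K(t,\cdot)$ be its density.

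The main theorem of Grothaus and Jahnert [GJ] concerns $d=1$, where $K(t,x-y)=\mathbb E\,\delta_y(x+B_t^{\alpha,\beta})$. It states that $u(t,\cdot)=K(t,\cdot)*u_0$ solves

$$u(t,x)=u_0(x)+\tfrac12\Big(I^\beta_{0+}\Delta u\big((\cdot)^{\beta/\alpha},x\big)\Big)(t^{\alpha/\beta}),\tag{1}$$

provided $u_0\in L^1\cap L^2$ and $\xi\hat u_0,\ \xi^2\hat u_0\in L^{1+\varepsilon}$. Here $I_{0+}^\beta$ is the Riemann–Liouville integral.

### Previous results

- Chen [C] proved existence, uniqueness and a stochastic representation for memory given by a subordinator with infinite Lévy measure. Bender and Butko [BB] and Bender, Bormann and Butko [BBB] proved Feynman–Kac formulae for more general Volterra kernels; [BBB] also allows potentials. These results take data in the domain of a generator on a Banach space. They do not describe solutions outside that space.
- For the Caputo equation, Kochubei [K] (for $d=1$) and Pskhu [P] treated growing data. They proved uniqueness under the Tychonoff-type bound $|u|\le C\exp(C|x|^{2/(2-\beta)})$, in which the power of $|x|$ is exact. See also [EK].
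- Without memory, Widder [W] proved that nonnegativity alone gives uniqueness, and Täcklind [T] found the exact growth classes. Murata [M] found the growth of a potential at which Widder's theorem fails.
- Still without memory, Widder's theorem was extended to the fractional Laplacian in [BPSV]. Gonzálvez, Quirós, Soria and Vondraček [GQSV] extended it to symmetric Lévy operators satisfying scaling or heat kernel conditions.

### The result for equation (1)

Put
$$q=\frac2{2-\beta},\qquad c_\beta=(2-\beta)\Big(\frac{\beta^\beta}2\Big)^{1/(2-\beta)}.$$
For a nonnegative Radon measure $\mu$ on $\mathbb R^d$, define numbers in $[0,\infty]$ by
$$a_\mu=\inf\Big\{a>0:\int e^{-a|y|^q}\mu(dy)<\infty\Big\},\qquad T_\mu=(c_\beta/a_\mu)^{(2-\beta)/\alpha}.$$

Throughout the paper, $\omega:[0,\infty)\to[1,\infty)$ is nondecreasing. Solutions are understood in the weak sense of Section 2.

**Theorem A.** *Let $d\ge1$.*

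1. *Equation (1) with datum $\mu\geq0$ has a nonnegative solution on $(0,T)$ if and only if $T\le T_\mu$. The nonnegative solution is unique, with no growth assumption, and equals $\int K(t,x-y)\,\mu(dy)$.*
2. *Let $T<\infty$. Solutions of arbitrary sign that satisfy $|u|\le Ce^{C|x|\omega(|x|)}$ for some $C$ are determined by their data if and only if*
$$\int_1^\infty\omega(R)^{-(2-\beta)/\beta}\,dR=\infty .$$
3. *If $d=1$ and $u_0$ is continuous, then $K(t,\cdot)*u_0$ is $C^2$ in $x$ and satisfies (1) pointwise for $0<t<T_{|u_0|dx}$.*

For example, the bound $C\exp\big(C|x|^q\log^\gamma(2+|x|)\big)$ gives uniqueness exactly when $\gamma\le\beta/(2-\beta)$. This goes beyond the class of [K, P], which is the case $\gamma=0$.

The data in [GJ] have $\hat u_0\in L^1$, so they are bounded and continuous. Part 3 is included to show that Theorem A contains the theorem of [GJ].

To my knowledge, parts 1 and 2 are new, as are Theorems 1–4 below for equations with memory. Theorem 3(i) also appears to be new without memory: it removes the hypotheses on the Lévy operator from the uniqueness theorem for nonnegative very weak solutions in [GQSV].

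The central result is Theorem 2. Its proof avoids the parabolic Harnack inequality, which fails for time-fractional diffusion when $d\ge2$ [DKSZ].

## 2. General results

### The memory

Let $S$ be an unkilled subordinator with $\mathbb Ee^{-\lambda S_r}=e^{-r\phi(\lambda)}$. We assume only that $\phi(\infty)=\infty$, that is, $S$ is strictly increasing. It is independent of all other processes below.

Let $b\ge0$ be its drift, with the convention $t/0=\infty$. Let $\eta_r$ be the law of $S_r$, and put
$$U=\int_0^\infty\eta_r\,dr,\qquad \ell_t=\inf\{r:S_r>t\}.$$

We use the following standard facts. The measure $U$ is Radon and atomless, has Laplace transform $1/\phi$, and charges every interval $[0,\varepsilon]$. For $r>0$ we have $\eta_r(\{0\})=0$ and $\min\operatorname{supp}\eta_r=br$. Finally,
$$\{S_r<t\}\subset\{\ell_t>r\}\subset\{S_r\le t\}.\tag{2}$$

### The operator

Let $A$ act on $\mathcal D=C_c^\infty(M)$ and be of one of two types.

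- **(E)** $M$ is a connected smooth manifold without boundary, for example a domain in $\mathbb R^d$, and $A=A_0-V$. Here $A_0$ is an elliptic diffusion generator with smooth coefficients, and $V$ is smooth and bounded below. No uniform ellipticity or growth bound is assumed.
- **(L)** $M=\mathbb R^d$, $A$ is the generator of an arbitrary Lévy process, and $V=0$.

Let $X$ be the corresponding process, killed at explosion, and set
$$p_rf(x)=\mathbb E_x\big[f(X_r)e^{-\int_0^rV(X_s)ds}\big].$$
For a measure $\nu$, write $\nu(f)=\int f\,d\nu$ and $(\nu p_r)(f)=\nu(p_rf)$. Both types have the following properties.

- **(P1)** For $f\in\mathcal D$, the function $Af$ is bounded and $p_rf=f+\int_0^rp_sAf\,ds$.
- **(P2)** If $0\le f\in\mathcal D$, then $Af\ge0$ outside $\operatorname{supp}f$.
- **(P3)** For each compact $\mathcal K$ there are $f_0,f_1\in\mathcal D$ such that $|f|+|Af|\le\|f\|_{C^2}(|f_1|+|Af_0|)$ for all $f\in\mathcal D$ supported in $\mathcal K$.

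For (P3) in case (L), take $f_0\ge0$ equal to $1$ on $\mathcal K$. Outside $\operatorname{supp}f_0$ only the jump integral contributes, so $|Af|\le\|f\|_\infty Af_0$ there.

### Solutions

Families $(u_t)$ of measures are always measurable in $t$. We write $(\eta*u)_t=\int_{[0,t)} u_{t-s}\,\eta(ds)$ and $(up_r)_t=u_tp_r$. These two operations commute.

Let $0<T\le\infty$ and let $\mu\geq0$ be a Radon measure. A *nonnegative solution on $(0,T)$ with datum $\mu$* is a family of nonnegative measures such that, for each $f\in\mathcal D$, the function $t\mapsto u_t(|f|+|Af|)$ lies in $L^1_{\rm loc}[0,T)$ and
$$u_t(f)=\mu(f)+(U*u)_t(Af)\qquad\text{for a.e. }t\in(0,T).\tag{3}$$
Signed solutions are defined in the same way, with $|u_t|$ in the integrability condition. We identify solutions that agree for a.e. $t$, and we identify functions with densities. A *null solution* is one with $\mu=0$.

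Equation (3) is the integrated form of $\phi(\partial_t)(u-\mu)=A^*u$. The case $\phi(\lambda)=\lambda$ is the *memoryless equation* $\partial_tu=A^*u$. Equation (1) means that $s\mapsto u(s^{\beta/\alpha},\cdot)$ solves (3) with $\phi(\lambda)=\lambda^\beta$ and $A=\frac12\Delta$.

The Feynman–Kac formula is
$$u^\mu_t=\mathbb E[\mu p_{\ell_t}].$$

**Theorem 1 (existence).** *A nonnegative solution on $(0,T)$ with datum $\mu$ exists if and only if $u_t^\mu(dx)\,dt$ is locally finite on $[0,T)\times M$. In that case $u^\mu$ is the smallest nonnegative solution.*

Say that (3) has the *Widder property* if, for every $T$, its only nonnegative null solution is $0$. By Theorem 1, this holds exactly when every nonnegative solution is given by the Feynman–Kac formula.

**Theorem 2 (uniqueness).** *Let $0<T<\infty$. The following are equivalent.*

*(a) Equation (3) has a nonzero nonnegative null solution on $(0,T)$.*

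*(b) For some $t_0>0$, the memoryless equation has a nonzero nonnegative null solution $h$ on $(0,t_0/b)$ such that*
$$\int_0^{t_0/b}\mathbb P(S_r<t_0)\,h_r(\mathcal K)\,dr<\infty\quad\text{for every compact }\mathcal K.$$

*In particular, if the memoryless equation has the Widder property, then (3) has it for every $\phi$.*

Classical uniqueness theorems therefore transfer to all these memory kernels. One example is the theorem of Li and Yau [LY] that nonnegative solutions of the heat equation are unique on complete manifolds with Ricci curvature bounded below.

**Theorem 3.** *The following hold for every $\phi$.*

*(i) If $A$ is any Lévy generator, then (3) has the Widder property.*

*(ii) Let $A=\frac12\Delta-V$ on $\mathbb R^d$, with $V$ smooth. If $0\le V(x)\le\omega(|x|)^2$ and $\int_1^\infty dR/\omega(R)=\infty$, then (3) has the Widder property. If $V(x)=\omega(|x|)^2$ and the integral converges, then it does not.*

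Thus, for $V=(1+|x|^2)^{\gamma/2}$, the Feynman–Kac formula gives all nonnegative solutions exactly when $\gamma\le2$.

For signed solutions, put $\Lambda(y)=y/\phi^{-1}(y^2)$. Let $\mathcal T_\omega$ be the class of functions $u$ such that, for some $C$,
$$\int_0^T\!\!\int_{|x|\le R}|u|\,dx\,dt\le Ce^{CR\omega(R)}\qquad(R\ge1).$$

**Theorem 4 (growth classes).** *Let $A=\frac12\Delta$ on $\mathbb R^d$ and $T<\infty$. The only null solution of (3) in $\mathcal T_\omega$ is $0$ if and only if*
$$\int_1^\infty\Lambda(c\,\omega(R))\,dR=\infty\quad\text{for every }c>0.\tag{4}$$
*If (4) fails, there is a smooth nonzero null solution with $|u|\le Ce^{C|x|\omega(|x|)}$.*

## 3. Proof of Theorem 1

**Lemma 1.** *Let $(v_r)_{0\le r<T/b}$ be nonnegative measures such that, for all $r$ and all $0\le f\in\mathcal D$,*
$$v_r(f)+\int_0^rv_s((Af)^-)\,ds=\mu(f)+\int_0^rv_s((Af)^+)\,ds\quad\text{in }[0,\infty].$$
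*If $u_t=\mathbb Ev_{\ell_t}$ is locally finite on $[0,T)\times M$, then $u$ solves (3).*

*Proof.* Let $g\ge0$ be Borel. The substitution $r\mapsto\ell_t-r$ and the Markov property of $S$ give
$$\mathbb E\int_0^{\ell_t}g(r)\,dr=\int_0^\infty\mathbb E[g(\ell_t-r);S_r<t]\,dr=\int_{[0,t)}\mathbb Eg(\ell_{t-s})\,U(ds).$$
Putting $r=\ell_t$ in the hypothesis and taking expectations therefore yields
$$u_t(f)+(U*u)_t((Af)^-)=\mu(f)+(U*u)_t((Af)^+).$$

By (P1) and (P2), $(Af)^-$ is bounded with compact support. So the left side is locally integrable on $[0,T)$, and hence so is the right side. For $t+\varepsilon<T$ it follows that
$$U([0,\varepsilon])\int_0^tu_s((Af)^+)\,ds\le\int_0^{t+\varepsilon}(U*u)_s((Af)^+)\,ds<\infty.$$
This proves the integrability condition and (3) for $f\ge0$. Every test function is a difference of two nonnegative ones. ∎

**Lemma 2.** *Let $F\ge0$ be a Radon measure on $[0,R]\times M$. Let $(v_r)_{0\le r\le R}$ be nonnegative Radon measures such that, for all $f\in\mathcal D$, we have $\int_0^Rv_r(|f|+|Af|)\,dr<\infty$ and*
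$$v_r(f)=\int_{[0,r]\times M}f\,dF+\int_0^rv_s(Af)\,ds\qquad(0\le r\le R).$$
*Then $v_R(f)\ge\int p_{R-s}f(x)\,F(ds,dx)$ for $0\le f\in\mathcal D$.*

*Proof.* Let $\chi\in C_c^\infty([0,R]\times M)$. Apply the hypothesis to $\chi(R,\cdot)$ at time $R$. Apply it also to $\partial_r\chi(r,\cdot)$ at time $r$, integrate over $r$, and subtract. Fubini's theorem applies by (P3) and gives
$$v_R(\chi(R,\cdot))=\int\chi\,dF+\int_0^Rv_s\big((\partial_s+A)\chi\big)\,ds.\tag{5}$$

Choose a smooth convex $\Theta$ with $\Theta=0$ on $(-\infty,\varepsilon]$ and $\Theta'=1$ on $[2\varepsilon,\infty)$. For $z\ge0$,
$$(z-2\varepsilon)^+\le\Theta(z)\le z,\qquad 0\le z\Theta'(z)-\Theta(z)\le2\varepsilon.$$

In case (L), let $\zeta(s,x)=p_{R-s}f(x)$. This function is smooth, solves $(\partial_s+A)\zeta=0$, and tends to $0$ as $|x|\to\infty$, uniformly in $s$. So $\Theta(\zeta)$ has compact support, and convexity gives $(\partial_s+A)\Theta(\zeta)\ge0$.

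In case (E), let $\Omega\supset\operatorname{supp}f$ be a smooth relatively compact domain. Let $\zeta=p^\Omega_{R-s}f$, where $p^\Omega$ is the semigroup killed on leaving $\Omega$. Again $\Theta(\zeta)$ is smooth with compact support, and
$$(\partial_s+A)\Theta(\zeta)\ge V\big(\zeta\Theta'(\zeta)-\Theta(\zeta)\big)\ge-2\varepsilon\|V^-\|_\infty1_\Omega.$$

In both cases, (5) with $\chi=\Theta(\zeta)$ gives $v_R(f)\ge\int(\zeta-2\varepsilon)^+dF-O(\varepsilon)$. Let $\varepsilon\downarrow0$. In case (E), then let $\Omega\uparrow M$. ∎

**Lemma 3.** *If $u$ is a nonnegative solution with datum $\mu$ and $R>0$, then*
$$u_t\ge(\eta_R*up_R)_t+\mathbb E[\mu p_{\ell_t};\ \ell_t\le R]\qquad\text{for a.e. }t.\tag{6}$$

*Proof.* Fix $0\le\theta\in C_c(0,T)$ and put
$$W_r=\int\theta(t)(\eta_r*u)_t\,dt,\qquad m(dr)=\int\theta(t)\,\mathbb P(\ell_t\in dr)\,dt.$$
For each $f\in\mathcal D$, the quantity $W_r(|f|+|Af|)$ is bounded in $r$. By (2), $m((r,\infty))=\mathbb E\int_{S_r}^\infty\theta(t)\,dt$. This is continuous in $r$ and equals the total mass of $m$ at $r=0$. So $m$ has no atoms.

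Convolve (3) with $\eta_r$, use $\eta_r*U=\int_r^\infty\eta_s\,ds$, and integrate against $\theta$. This gives
$$W_r(f)=m((r,\infty))\,\mu(f)+\int_r^\infty W_s(Af)\,ds.$$
The integral converges absolutely because $(U*u)_t(|Af|)$ is locally integrable.

Hence $v_r=W_{R-r}$ satisfies the hypothesis of Lemma 2 with $F=\delta_0\otimes W_R+\check m\otimes\mu$. Here $\check m$ is the image of $m|_{[0,R]}$ under $r\mapsto R-r$. Therefore
$$W_0\ge W_Rp_R+\int_{[0,R]}\mu p_r\,m(dr).$$
This is (6) integrated against $\theta$, and $\theta$ was arbitrary. ∎

*Proof of Theorem 1.* If $u$ is a nonnegative solution, letting $R\to\infty$ in (6) gives $u\ge u^\mu$. In particular $u^\mu$ is locally finite. Conversely, if $u^\mu$ is locally finite, then Lemma 1 applies to $v_r=\mu p_r$, by (P1). ∎

## 4. Proof of Theorem 2

### (a) implies (b)

Take a nonzero nonnegative null solution and let $w_t$ be its integral over $(0,t)$. Then $w_t$ is nondecreasing in $t$. For *every* $t<T$ and $f\in\mathcal D$,
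$$w_t(|f|+|Af|)<\infty,\qquad w_t(f)=g_t(Af),\quad\text{where } g=U*w.$$
Integrating (6) gives $Q^r:=\eta_r*wp_r\le w$, for every $r\geq0$ and at every $t<T$.

**Step 1: $Q^r\downarrow0$ as $r\to\infty$.** This step adapts the exchangeability approach to the Choquet–Deny equation; compare [ARS].

Since $Q^{r+a}=\eta_r*Q^ap_r\le Q^r$, the Radon measures $Q_t^r$ decrease to a Radon measure $Q_t$. Let $r\to\infty$ in $Q^{r+1}=\eta_1*Q^rp_1$. Dominated convergence applies because $\eta_1*wp_1\le w$. It gives $Q=\eta_1*Qp_1$, and hence $Q=\eta_n*Qp_n$ for all integers $n\ge0$.

Put $\dot\eta_n(ds)=s\,\eta_n(ds)$. The $n$ unit increments of $S$ on $[0,n]$ are exchangeable, so $\dot\eta_n=n\,\dot\eta_1*\eta_{n-1}$. A convolution evaluated at $t$ involves only $s<t$. Thus
$$n\,(\dot\eta_1*Qp_1)_t=(\dot\eta_n*Qp_n)_t\le t\,(\eta_n*Qp_n)_t=t\,Q_t .$$
Letting $n\to\infty$ gives $\dot\eta_1*Qp_1=0$. Since $\eta_1(\{0\})=0$, it follows that $Q=\eta_1*Qp_1=0$.

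**Step 2: construction of memoryless null solutions.** For $0<t<T$ and $0\le r<(T-t)/b$, define
$$v^r_t=g_t+\int_0^rw_tp_\rho\,d\rho,\qquad h^r_t=v^r_t-g_tp_r .$$

We first check integrability. Choose $t'\in(t+br,T)$, so that $\mathbb P(S_r\le t'-t)>0$. For $\rho\le r$, monotonicity of $w$ gives
$$\mathbb P(S_r\le t'-t)\,w_tp_\rho\le Q^\rho_{t'}\le w_{t'}.$$
Also $g_t\le U([0,t])\,w_t$. So $w_tp_\rho$, $v_t^\rho$ and $g_tp_\rho$ are bounded by a fixed multiple of $w_{t'}$ for $\rho\le r$.

By (P1),
$$v_t^r(Af)=w_t(f)+\int_0^rw_t(p_\rho Af)\,d\rho=w_t(p_rf).$$
Hence $v_t^r(f)=g_t(f)+\int_0^rv_t^\rho(Af)\,d\rho$. Thus $r\mapsto v^r_t$ solves the memoryless equation with datum $g_t$. So does $r\mapsto g_tp_r$, and Lemma 2 gives $v^r_t\ge g_tp_r$. Therefore $r\mapsto h^r_t$ is a nonnegative memoryless null solution.

**Step 3: one of these solutions satisfies (b).** The convolution $(\eta_r*h^r)_t$ is defined for all $r\ge0$ and $t<T$, because $\eta_r$ is carried by $[br,\infty)$. Using $\int_0^a\eta_r\,dr=U-\eta_a*U$, we find
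$$\int_0^R\eta_r*v^r\,dr=\int_0^R\eta_a*U*w\,da+\int_0^R(U-\eta_{R-\rho}*U)*Q^\rho\,d\rho,$$
$$\int_0^R\eta_r*gp_r\,dr=\int_0^RU*Q^\rho\,d\rho.$$
At each $t<T$ all terms are Radon measures, since $Q^\rho\le w$. Subtracting gives
$$\int_0^R\eta_r*h^r\,dr=\int_0^R\eta_a*U*(w-Q^{R-a})\,da.$$
By Step 1 and monotone convergence,
$$\int_0^\infty\eta_r*h^r\,dr=U*U*w .$$

Integrating over $t\in(0,t_1)$, with $t_1<T$, gives
$$\int_0^{t_1}\!\!\int_0^{(t_1-\sigma)/b}\mathbb P(S_r<t_1-\sigma)\,h^r_\sigma\,dr\,d\sigma=\int_0^{t_1}(U*U*w)_t\,dt.$$
The right side is a Radon measure. It is nonzero for $t_1$ close to $T$, because $U*U$ charges every interval $[0,\varepsilon]$. So for some $\sigma\in(0,t_1)$ the inner integral is a nonzero Radon measure. Then (b) holds with $t_0=t_1-\sigma$ and $h_r=h^r_\sigma$.

### (b) implies (a)

The measures $H_r=\int_0^rh_s\,ds$ satisfy $H_r(f)=\int_0^rH_s(Af)\,ds$ for every $r<t_0/b$. For $t<t_0$, put
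$$w_t=\mathbb EH_{\ell_t}=\int\mathbb P(\ell_t>r)\,h_r\,dr .$$
By (2), as $t\uparrow t_0$ these measures increase to $\int\mathbb P(S_r<t_0)h_r\,dr$, which is a nonzero Radon measure. By Lemma 1, $w$ is a nonzero nonnegative null solution on $(0,t_0)$.

It remains to change the time interval. Extended by zero, $w$ solves the translation-invariant equation $w=U*A^*w$ on $(-\infty,t_0)$. Let $t_*$ be the left endpoint of its support in time, and let $0<\varepsilon<\min(T,t_0-t_*)$. Then
$$t\mapsto w_{t+t_*+\varepsilon-T}\tag{7}$$
is a nonzero null solution on $(0,T)$. ∎

## 5. Proof of Theorem 4

Since $\phi$ is concave and $\phi(0)=0$, the function $y\Lambda(y)$ is nonincreasing. In particular $\Lambda$ is decreasing.

Let $B$ be Brownian motion, and let $\tau_R$ be its exit time from $\{|x|<R\}$. The next lemma adapts the classical iteration over expanding balls; compare [T, G].

**Lemma 4.** *Assume (4). Let $H\ge0$ be continuous on $(-\infty,T)\times\mathbb R^d$ and vanish for $t\le0$. Suppose that, for all $R\ge1$ and $|x|\le R$,*
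$$H(t,x)\le Ce^{CR\omega(2R)},\qquad H(t,x)\le\mathbb E_xH(t-S_{\tau_R},B_{\tau_R}).$$
*Then $H=0$.*

*Proof.* Put $\kappa=(2d)^{-1/2}$ and let $|x|\le R$. By time $\tau_{2R}$, some coordinate of $B$ has moved by $R/\sqrt d$. So for $y>0$,
$$\mathbb E_xe^{-y^2\tau_{2R}}\le2d\,e^{-2\kappa Ry}.$$
With $\lambda=\phi^{-1}(y^2)$, the left side equals $\mathbb E_xe^{-\lambda S_{\tau_{2R}}}$. Markov's inequality gives
$$\mathbb P_x\big(S_{\tau_{2R}}\le\kappa R\Lambda(y)\big)\le2d\,e^{-\kappa Ry}.$$

Take $y=c\,\omega(4R)$ with $\kappa c=2C+1$. Put
$$\varepsilon_R=\kappa R\Lambda(c\,\omega(4R)),\qquad N(t,R)=\sup\{H(s,x):s\le t,\ |x|\le R\}.$$
Split the expectation at radius $2R$ according to whether $S_{\tau_{2R}}>\varepsilon_R$. This gives
$$N(t,R)\le N(t-\varepsilon_R,2R)+2dCe^{-R}.$$

By (4) and Cauchy condensation, $\sum_k\varepsilon_{2^k}=\infty$. So if we iterate from $R=2^j$, the time argument becomes negative after finitely many steps. Hence $N(t,2^j)\le2dC\sum_{k\ge j}e^{-2^k}$. Let $j\to\infty$. ∎

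**Sufficiency of (4).** Let $u\in\mathcal T_\omega$ be a null solution, extended by zero. Let $H$ be its space-time convolution with a function in $C_c^\infty((0,1)\times\{|x|<1\})$. Then $H$ is smooth, vanishes for $t\le0$, and satisfies $H=U*\frac12\Delta H$ for $t<T$. Also $|H|$ obeys the growth bound of Lemma 4.

Fix $t<T$ and set $W(r,x)=\mathbb EH(t-S_r,x)$. Convolving the equation with $\eta_r$ gives
$$W(r,x)=\int_r^\infty\tfrac12\Delta W(s,x)\,ds .$$
So $\partial_rW+\frac12\Delta W=0$. Moreover $W$ is bounded on $[0,\infty)\times\{|x|\le R\}$. Itô's formula and optional stopping give
$$H(t,x)=\mathbb E_xW(\tau_R,B_{\tau_R})=\mathbb E_xH(t-S_{\tau_R},B_{\tau_R}).$$
Lemma 4, applied to $|H|$, gives $H=0$. The mollifier was arbitrary, so $u=0$.

**Necessity of (4).** We use an infinite product, as in the Denjoy–Carleman construction. Suppose the integral in (4) converges for some $c$. Then $\omega$ is unbounded. For $j\ge0$, put
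$$R_j=\inf\{R\ge0:c\,\omega(R)\ge2^j\},\qquad\lambda_j=\phi^{-1}(4^j),\qquad n_j=6\cdot2^jR_j.$$
Since $y\Lambda(y)$ is nonincreasing, $\sum_{2^j>y}\Lambda(2^j)\le2\Lambda(y)$. Also $R<R_j$ implies $2^j>c\,\omega(R)$. Therefore
$$\sum_j\frac{n_j}{\lambda_j}=6\sum_jR_j\Lambda(2^j)\le12\int_0^\infty\Lambda(c\,\omega(R))\,dR<\infty .$$
Consequently
$$G(z,x)=e^{-\sqrt z}\cosh\big(x_1\sqrt{2\phi(z)}\big)\prod_{j\ge0}\Big(1+\frac{ez}{\lambda_j}\Big)^{-n_j}$$
is holomorphic in $\operatorname{Re}z>0$, and $G(z,0)\ne0$.

We now bound $G$. For $\operatorname{Re}z>0$ and $s>0$,
$$|1-e^{-zs}|\le2\min(1,|z|s)\le4(1-e^{-|z|s}).$$
The Lévy–Khintchine formula then gives $|\phi(z)|\le4\phi(|z|)$.

Every factor of the infinite product has modulus at most $1$. If $\lambda_j\le|z|<\lambda_{j+1}$, the $j$-th factor has modulus at most $e^{-n_j}$, and $|\sqrt{2\phi(z)}|\le6\cdot2^j$. Hence
$$|e^{\sqrt z}G(z,x)|\le\exp\big(6\cdot2^j(|x|-R_j)\big)\le\exp\big(6c|x|\omega(|x|)\big).$$
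The last step holds because $|x|>R_j$ implies $2^j\le c\,\omega(|x|)$. If $|z|<\lambda_0$, the left side is at most $e^{3|x|}$. So throughout the half-plane,
$$|G(z,x)|\le e^{-\sqrt{|z|/2}}\,e^{C|x|\omega(|x|)}.$$
The $x$-derivatives of $G$ obey the same bound, up to polynomial factors in $|z|$.

Define
$$w(t,x)=\frac1{2\pi i}\int_{\operatorname{Re}z=1}e^{tz}G(z,x)\,dz .$$
This function is real and smooth, and $|w|\le Ce^te^{C|x|\omega(|x|)}$. Moving the contour to the right shows that $w=0$ for $t\le0$. Its Laplace transform is $G$, so $w\neq0$.

Since $\frac12\Delta G=\phi G$ and $U$ has Laplace transform $1/\phi$, we have $w=U*\frac12\Delta w$. A translation as in (7) makes $w$ nonzero on $(0,T)$. ∎

## 6. Proof of Theorem 3

By Theorem 2, the two uniqueness assertions need only be proved for the memoryless equation.

### Part (i)

Let $h$ be a nonnegative memoryless null solution on $(0,T)$. Replacing $h$ by its time integral, we may assume that the equation holds at every time. Then (5) holds with $v=h$ and $F=0$.

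Take $0\le\psi\in C_c^\infty((0,1)\times\mathbb R^d)$, and for $r<T$ put
$$H(r,x)=\iint\psi(r-s,y-x)\,h_s(dy)\,ds.$$
This function is finite and vanishes for $r\le0$. Start $X$ at $0$ and let $\tau=1\wedge\inf\{a:|X_a|>1\}$. Then $\tau>0$ almost surely.

Fix $0<r<T$ and $x$, and write $\chi_{a,z}(s,y)=\psi(r-s-a,y-x+z)$. Dynkin's formula gives
$$\mathbb E\chi_{\tau,X_\tau}-\chi_{0,0}=\mathbb E\int_0^\tau(\partial_s+A)\chi_{a,X_a}\,da .$$
Integrate this against $h_s(dy)\,ds$ over $[0,r]\times\mathbb R^d$. Since $|X_a|\le1$ for $a<\tau$, property (P3) justifies Fubini's theorem. The right side vanishes by (5), because $\chi_{a,z}(r,\cdot)=0$. Thus
$$H(r,x)=\mathbb EH(r-\tau,x-X_\tau).$$

Let $(\tau_i,Y_i)$ be independent copies of $(\tau,X_\tau)$, with partial sums $(\sigma_n,Z_n)$. Iterating the last identity and using exchangeability gives
$$\begin{aligned}n\,\mathbb E[\tau_1H(r-\tau_1,x-Y_1)]&=n\,\mathbb E[\tau_1H(r-\sigma_n,x-Z_n)]\\&=\mathbb E[\sigma_nH(r-\sigma_n,x-Z_n)]\le rH(r,x).\end{aligned}$$
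Letting $n\to\infty$ shows that the first expectation is zero. Since $\tau_1>0$, we get $H(r,x)=0$. As $\psi$ was arbitrary, $h=0$.

### Part (ii): uniqueness

The memoryless dichotomy is due to Murata [M]. We include a proof in the form needed here.

We may assume $\omega(R)\ge R$. Indeed, replacing $\omega(R)$ by $\max(\omega(R),R)$ changes the condensed series $\sum2^k/\omega(2^k)$ into $\sum\min(1,2^k/\omega(2^k))$, which still diverges.

Let $h$ be a nonnegative memoryless null solution on $(0,T)$. Extended by zero, it is smooth on $(-\infty,T)\times\mathbb R^d$, by hypoellipticity. Let $H(r,\cdot)$ be the rotational average of $\int_0^rh(s,\cdot)\,ds$. Then $H$ is nondecreasing in $r$, and $\partial_rH\le\frac12\Delta H$ because $V\ge0$. By Itô's formula, $H$ satisfies the mean value inequality of Lemma 4 with $S_r=r$.

It remains to check the growth bound. Fix $0<r_1<r_2<T$. For $|x|=R\ge1$, put $\varepsilon=(r_2-r_1)R/\omega(R)\le r_2-r_1$. The classical Feynman–Kac formula in the ball and rotation invariance give
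$$\begin{aligned}H(r_2,0)&\ge\mathbb E_0\big[e^{-\omega(R)^2\tau_R}H(r_2-\tau_R,B_{\tau_R})\big]\\&\ge e^{-\omega(R)^2\varepsilon}\,\mathbb P_0(\tau_R\le\varepsilon)\,H(r_1,x).\end{aligned}$$
The Gaussian tail of one coordinate gives $\mathbb P_0(\tau_R\le\varepsilon)\ge c_0e^{-R^2/\varepsilon}$, with an absolute constant $c_0>0$. So $H(r_1,x)\le Ce^{CR\omega(R)}$.

Lemma 4, with $\Lambda(y)=1/y$, now gives $H=0$ for $r<r_1$. Since $r_1$ was arbitrary, $h=0$.

### Part (ii): nonuniqueness

For $j=0,1$, let $g_j$ be the regular radial solution of $\frac12\Delta g_j=(V+j)g_j$ with $g_j(0)=1$. It is positive and increasing in the radius $R$. Its logarithmic derivative $\xi_j=g_j'/g_j\ge0$ satisfies
$$\xi_j'=2\omega^2+2j-\xi_j^2-\frac{d-1}R\,\xi_j,\qquad \xi_j(0)=0.$$

Let $s\ge2d$. Whenever $R\ge s$ and $\xi_0(R)\le\omega(s)$, this equation gives $\xi_0'(R)\ge\omega(s)/2$. Hence $\xi_0\ge\omega(s)$ on $[s+2,\infty)$.

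The difference $D=\xi_1-\xi_0$ satisfies $D(0)=0$ and $D'=2-(\xi_0+\xi_1+\frac{d-1}R)D$. So $D\ge0$ and $D'\le2-\xi_0D$. It follows that
$$\int_0^\infty D\,dR\le2\int_0^\infty\!\!\int_s^\infty e^{-\int_s^R\xi_0}\,dR\,ds\le C+2\int_{2d}^\infty\frac{ds}{\omega(s)}<\infty .$$
Thus $g_0\le g_1\le C_1g_0$ for some constant $C_1$.

Both $g_0$ and $e^rg_1$ solve the memoryless equation. By Theorem 1, $h_r=e^rg_1-g_1p_r$ is a nonnegative memoryless null solution, and $g_1p_r\le C_1g_0p_r\le C_1g_0$. Hence
$$(e^r-C_1)g_0\le h_r\le e^rg_1 .$$
Choose $t_0>0$ with $t_0/b>\log C_1$, and $\lambda$ with $\phi(\lambda)>1$. Since $\mathbb P(S_r<t_0)\le e^{\lambda t_0-r\phi(\lambda)}$, condition (b) of Theorem 2 holds. ∎

## 7. Proof of Theorem A

Take $A=\frac12\Delta$ and $\phi(\lambda)=\lambda^\beta$. Then $\mathbb Ee^{-z\ell_s}=E_\beta(-zs^\beta)$. So, with $s=t^{\alpha/\beta}$, the variables $B_{\ell_s}$ and $B_t^{\alpha,\beta}$ have the same law. Hence $u^\mu_s$ has density $K(t,\cdot)*\mu$.

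The kernel is positive and satisfies $K(t,x)=t^{-d\alpha/2}K(1,t^{-\alpha/2}x)$. We use its known asymptotics [EK, formulas (2.3), (3.1), (3.2) and (3.7) of the arXiv version]:
$$\log K(1,x)\sim-c_\beta|x|^q\qquad(|x|\to\infty),$$
and the first two derivatives of $K(1,\cdot)$ are $O(e^{-(c_\beta-\varepsilon)|x|^q})$ at infinity, for each $\varepsilon>0$.

**Part 1.** Put $a(t)=c_\beta t^{-\alpha/(2-\beta)}$. Fix a ball $\mathcal B$, a time $t_1>0$ and $\varepsilon>0$. Scaling and the asymptotics give constants $c,C>0$ such that, for all $y$,
$$\sup_{t\le t_1}\mathbb P(y+B_t^{\alpha,\beta}\in\mathcal B)\le Ce^{-(a(t_1)-\varepsilon)|y|^q},\qquad \mathbb P(y+B_{t_1}^{\alpha,\beta}\in\mathcal B)\ge ce^{-(a(t_1)+\varepsilon)|y|^q}.$$
Integrate these bounds against $\mu(dy)$. The mass of $K(t,\cdot)*\mu$ in $\mathcal B$ is bounded for $t\le t_1$ whenever $t_1<T_\mu$. It is infinite for every $t>T_\mu$. Theorems 1 and 3(i) now give part 1.

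**Part 2.** Here $\Lambda(y)=y^{-(2-\beta)/\beta}$. The pointwise growth bound is unaffected by the change of time, and it implies membership in $\mathcal T_\omega$. So part 2 follows from Theorem 4.

**Part 3.** For $d=1$ we have $K(1,x)=k(|x|)$ with $k$ entire [GJ, Appendix B]. By linearity and part 1, $u=K*u_0$ is a weak solution for $t<T_{|u_0|dx}$. Differentiating in the sense of distributions gives
$$\partial_x^2u(t,x)=t^{-\alpha}\Big(2k'(0)u_0(x)+\int k''(|z|)\,u_0(x+t^{\alpha/2}z)\,dz\Big).$$
By the decay of $k$ and $k''$, both $u$ and $\partial_x^2u$ are jointly continuous for $0<t<T_{|u_0|dx}$. Moreover $\partial_x^2u=O(t^{-\alpha})=O(s^{-\beta})$ as $s\downarrow0$, locally uniformly in $x$.

Since $\beta<1$, the fractional integral in (1) converges absolutely and is continuous. Both sides of (1) are thus continuous, so the weak identity holds at every point. ∎

## 8. A restriction on the kernel is necessary

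The Feynman–Kac formulae of [BB, BBB] concern the equation $u=u_0+\int_0^tk(t,s)Lu(s)\,ds$. They assume two things:

- an integrability condition on $k$, for which $\sup_t\|k(t,\cdot)\|_{L^2}<\infty$ is enough;
- complete monotonicity of $\lambda\mapsto\Phi(t,-\lambda)$, where $\Phi(t,z)=\sum_jc_j(t)z^j$, $c_0=1$ and $c_j(t)=\int_0^tk(t,s)c_{j-1}(s)\,ds$.

In that generality Widder's theorem is false, even for $L=\frac12\partial_x^2$.

To see this, let $J_1=(\frac12,\infty)$ and $J_n=(\frac1{n+1},\frac1n]$ for $n\ge2$. For $t\in J_n$, put
$$k(t,s)=\frac{1_{J_{n+1}}(s)}{n\,|J_{n+1}|},\qquad w(t,x)=\frac{2^n(n-1)!}{(2n)!}\,x^{2n}.$$
Then $\|k(t,\cdot)\|_{L^2}\le\sqrt6$ and $c_j(t)=1/(n(n+1)\cdots(n+j-1))$. So $\Phi(t,-\cdot)$ is the Laplace transform of the $\mathrm{Beta}(1,n-1)$ law, read as $\delta_1$ when $n=1$. Both assumptions therefore hold.

Direct differentiation gives $w=\int_0^tk(t,s)\frac12\partial_x^2w(s,\cdot)\,ds$. Also $w\ge0$, $w\not\equiv0$, and $w(t,\cdot)\to0$ locally uniformly as $t\downarrow0$. So $w$ is a nonnegative solution with zero datum that the Feynman–Kac formula does not give.
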